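# Additional Commuting Charges of the Quantum Boussinesq Theory at $c=2-12(q-2)^2/q$ from the Reduction of $W_N$ Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For generic central charge the quantum Boussinesq equation has no conserved charge of spin divisible by 3, while at $c=-2$ it has charges of every spin. We show that $c=-2$ is the first member of an infinite series. For each odd $q\ge3$, the simple $W_3$ algebra with $c=2-12(q-2)^2/q$ contains an additional charge at every spin divisible by $3(q-2)$. These commute with each other and with the usual charges, and $3(q-2)$ is the lowest spin at which an additional charge exists. The construction uses reductions of $W_N$ for large $N$ and of $W_{q-2}$.

## I. Introduction

The classical Boussinesq equation has one local conserved charge for each spin not divisible by 3. Kupershmidt and Mathieu [1] quantized it by taking its fields $T$ and $W$ to be the currents of the $W_3$ algebra, with Hamiltonian

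$$H=\oint W . \tag{1}$$

We use the algebraic form of this theory. In a vertex algebra $A$ containing $T$ and $W$, the symbol $\oint a$ denotes the class of $a$ in $A/\partial A$. The commutator is $[\oint a,\oint b]=\oint a_{(0)}b$, where $a_{(0)}b$ is the coefficient of the simple pole in the operator product. A *charge of spin* $s\ge1$ is a class $\oint a$, with $a$ of dimension $s+1$, that commutes with $H$.

Feigin and Frenkel [2] proved that for generic $c$ the quantum charges exist at the classical spins. The low-spin charges and their spectra have since been studied in detail [3]. For the quantum KdV theory, Zhao [4] recently found all charges of the universal Virasoro algebra at every $c$, and showed that no new spins occur there.

In a simple quotient the list of spins can change. Di Francesco, Mathieu and Watts [5] studied singular vectors that are themselves conserved densities, a mechanism which removes charges. Bordner [6] found the opposite effect. By reducing the linear algebra $W_\infty$, he constructed Boussinesq charges of all spins at $c=-2$; see also Ref. [7]. To our knowledge this is the only central charge, with $W\neq0$, at which charges of spin divisible by 3 have been found.

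In this paper we treat the whole series

$$c_q=2-\frac{12(q-2)^2}{q}=-2,\ -\frac{98}{5},\ -\frac{286}{7},\ \dots\qquad(q=3,5,7,\dots). \tag{2}$$

It corresponds to the $sl_3$ levels $-3+2/q$. Together with $-1$, these are all the noncritical, nonadmissible levels at which the affine vacuum module is reducible [8]. Our results are the following.

**(A)** *The simple $W_3$ algebra with $c=c_q$ contains nonzero, mutually commuting charges $Q_s$ for all $s$ not divisible by 3 and for all $s$ divisible by $3(q-2)$.*

**(B)** *In this algebra every charge of spin $s$ not divisible by 3 is a multiple of $Q_s$, and there is no charge of spin $3,6,\dots,3(q-3)$. For $q=3$ the $Q_s$ span all charges.*

**(C)** *For every $c$, the universal $W_3$ algebra has exactly one charge, up to scale, at each spin not divisible by 3, and none at the other spins.*

The case $q=3$ of (A) is the existence result of Ref. [6]. Statement (C) is an auxiliary result, analogous to that of Ref. [4]. It shows that the additional charges are produced by null vectors.

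For $q>3$ we do not use a linear algebra such as $W_\infty$. We instead deform the simple algebra in a family of free field theories. One charge of this family vanishes at the point of interest whenever $3(q-2)$ divides its spin, and its derivative along the family is the new charge. Sections II and III construct these charges, Section IV shows that they can be written in terms of $T$ and $W$, and Section V completes the proofs.

## II. Quantum conserved charges from free fields

Fix $\alpha\in\mathbb C$ and positive weights $\kappa=(\kappa_1,\dots,\kappa_n)$ with sum $K$. Let $\mathcal H_\kappa$ be the Heisenberg algebra of currents $x_1,\dots,x_n$ with

$$\sum_a\kappa_ax_a=0,\qquad x_a(z)x_b(w)\sim\frac{\delta_{ab}/\kappa_a-1/K}{(z-w)^2}.$$

Normal ordering identifies $\mathcal H_\kappa$ with a ring of differential polynomials. The *degree* of a monomial is its number of factors. A commutator of classes of degrees $d$ and $e$ has degree at most $d+e-2$, and its part of that degree is the classical Poisson bracket.

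Put $\rho_a=\sum_{b<a}\kappa_b+(\kappa_a-K)/2$ and, with primes denoting $\partial$,

$$
\begin{aligned}
T&=\tfrac12\sum\kappa_ax_a^2-\alpha\sum\kappa_a\rho_ax_a',\\
W&=\tfrac13\sum\kappa_ax_a^3-\tfrac{\alpha}{2}\sum_{a<b}\kappa_a\kappa_b(x_ax_b'-x_bx_a')-\alpha\sum\kappa_a\rho_ax_ax_a'
+\tfrac{\alpha^2}{2}\sum\kappa_a\Big(\rho_a^2+\tfrac{\kappa_a^2-1}{12}\Big)x_a''.
\end{aligned} \tag{3}
$$

Currents of this type, with unequal weights, appear in the free field realizations of Ref. [9]. The field $T$ is a Virasoro field for $\mathcal H_\kappa$, and charges are defined using $H=\oint W$.

Suppose all $N$ weights equal 1. The coefficients $U_2,\dots,U_N$ of the Miura operator $(\alpha\partial+x_1)\cdots(\alpha\partial+x_N)$ then freely generate the universal algebra $W_N(\alpha)$ [10], with

$$c=(N-1)\big(1-N(N+1)\alpha^2\big).$$

The top-degree parts of the $U_k$ are the elementary symmetric polynomials. We have $T=-U_2$, and $W=U_3+\frac12\alpha(N-2)T'$ is primary. These two fields generate $W_N(\alpha)$ for every $\alpha$ [11].

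All our reductions come from one identity. Divide the indices into consecutive blocks with total weights $K_i$. Let $y_i$ be the weighted mean of the $x_a$ in block $i$, and let $\xi_a=x_a-y_i$. The $\xi_a$ of each block generate a Heisenberg algebra of the above type, with fields $T_i,W_i$. So do the $y_i$, with weights $K_i$, constants $\bar\rho_i$ and fields $\bar T,\bar W$. These algebras commute with each other.

Within a block write $\rho_a=\bar\rho_i+\hat\rho_a$. Then

$$\sum\kappa_a\hat\rho_a=0,\qquad \sum\kappa_a\Big(\hat\rho_a^2+\frac{\kappa_a^2}{12}\Big)=\frac{K_i^3}{12},\qquad \sum_{a<b}\kappa_a\kappa_b(f_b-f_a)=2\sum\kappa_a\hat\rho_af_a$$

for any $f_a$. Substituting $x_a=y_i+\xi_a$ in Eq. (3) gives

$$T=\sum_iT_i+\bar T,\qquad W=\sum_i\big(W_i+2y_iT_i-\alpha\bar\rho_iT_i'\big)+\bar W. \tag{4}$$

The first lemma lets us test for total derivatives in a larger algebra.

**Lemma 1.** *Let $A\subset B$ be vertex algebras graded by nonnegative integers, with the same Virasoro field and with $B_0=\mathbb C\mathbf 1$. Then $A\cap\partial B=\partial A$.*

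*Proof.* All dimensions in $B/A$ are positive. Suppose $b\ne0$ in $B/A$ has dimension $\Delta$ and $L_{-1}b=0$. Let $m\le\Delta$ be least with $L_1^mb=0$. Then $0=L_{-1}L_1^mb=-m(2\Delta-m+1)L_1^{m-1}b$, a contradiction. ∎

The *symbol* of a charge of spin $s$ in $\mathcal H_\kappa$ is its part of degree $s+1$, which contains no derivatives. We extend it from the hyperplane $\sum\kappa_ax_a=0$ to $\mathbb C^n$ by invariance under common translations of the $x_a$. We write it as $\sum_{|k|=s+1}c_kx^k/k!$, and let $\epsilon_a$ denote the unit multi-indices.

**Lemma 2.** *Assume $K\ne2\min\kappa_a$. Every nonzero charge in $\mathcal H_\kappa$ has a nonzero symbol, which satisfies*

$$(j_b-\nu_b)\,c_{j+\epsilon_a}=(j_a-\nu_a)\,c_{j+\epsilon_b},\qquad \nu_a=\frac{s\kappa_a}{K},\quad |j|=s. \tag{5}$$

*Any two charges commute.*

*Proof.* The top-degree part $f$ of a charge is conserved by the classical flow

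$$\dot x_a=\Big(x_a^2-K^{-1}\sum\kappa_bx_b^2\Big)'.$$

We show that $f$ contains no derivatives.

Consider first the scalar equation $\dot u=uu'$, which plays a similar role in Ref. [4]. The variational derivative $g$ of a conserved density is killed by the derivation $X=d/d\tau-u\partial$, where $\tau$ is the time. We have $Xu=0$, $Xu'=u'^2$, and for $m\ge2$

$$Xu^{(m)}=(m+1)u'u^{(m)}+\text{terms in lower derivatives}.$$

Order monomials lexicographically, with higher derivatives first. If $g$ contains derivatives, the leading monomial of $Xg$ is a nonzero multiple of $u'$ times that of $g$. Hence $g=g(u)$. So a conserved density with a fixed positive number of derivatives is a total derivative.

For the system, linearize at a real constant point $x^\circ$ with distinct coordinates. The equation $\sum\kappa_a/(v-x_a^\circ)=0$ has $n-1$ distinct roots $v$. Each gives an eigenvector $e_a=1/(v-x^\circ_a)$ with velocity $2v$. The amplitude $u$ of this mode has a self-interaction $\gamma(u^2)'$, where $\gamma=\sum\kappa_ae_a^3/\sum\kappa_ae_a^2$.

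The cubic form $\sum\kappa_ae_a^3$ does not vanish identically on $\sum\kappa_ae_a=0$. To see this, take $\kappa_a$ minimal, $e_a=1-K/\kappa_a$ and all other entries 1. Since $e$ determines $x^\circ$, the points where some $\gamma$ vanishes form a set of dimension at most $n-2$. We choose $x^\circ$ outside this set.

Suppose $f$ contains derivatives. Expand it in the amplitudes $u_i$, and let $f_m$ be the lowest order that is not a total derivative; then $m\ge2$. In Fourier space, a term in $u_{i_1},\dots,u_{i_m}$ is a polynomial in momenta $\omega_l$ on the hyperplane $\sum\omega_l=0$. The linear flow multiplies it by $2\sum v_{i_l}\omega_l$. This factor vanishes identically only if all $i_l$ agree, so $f_m=\sum_if^{(i)}(u_i)$.

Now take the conservation law at order $m+1$ and set $u_l=0$ for $l\ne i$. The linear flow contributes only a total derivative. Thus $f^{(i)}$ is conserved by $\dot u_i=\gamma_i(u_i^2)'$, and it is a total derivative by the scalar case. This contradiction shows that $f$ is the symbol.

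Write $f_a$ and $f_{ab}$ for partial derivatives of the extended symbol. Conservation says that $\sum f_ax_a\,dx_a$ is closed on the hyperplane. Therefore $(x_b-x_a)f_{ab}=\theta_a\kappa_b-\theta_b\kappa_a$ for some $\theta$ with $\sum\theta_a=0$. Summing over $b$ and using Euler's identity gives $\theta_a=sf_a/K$. We obtain the Euler–Poisson–Darboux equations

$$(x_b-x_a)f_{ab}=\nu_bf_a-\nu_af_b,$$

whose coefficients are Eq. (5).

Finally, the commutator of charges of spins $s$ and $s'$ is a charge of spin $s+s'$ and degree at most $s+s'$. Its symbol is zero, so it vanishes. ∎

If no $\nu_a$ is an integer, Eq. (5) determines the symbol up to scale. It is

$$R_s(x;\nu)=\sum_{|k|=s+1}\prod_a\frac{(-\nu_a)_{k_a}x_a^{k_a}}{k_a!}=\text{coefficient of }\lambda^{-1}\text{ in }\prod_a(\lambda-x_a)^{\nu_a}, \tag{6}$$

where $(\cdot)_k$ is the rising factorial and the product is expanded at large $\lambda$. The second form shows that $R_s$ is translation invariant.

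Next let $(\kappa,\alpha)$ vary on an irreducible algebraic curve, with local parameter $t$ at a smooth point $t_0$. Let $\mathcal A(t)$ be the subalgebra generated by $T$ and $W$. Call an analytic germ $a(t)$ at $t_0$ *allowed* if $a(t)\in\mathcal A(t)$ for $t\ne t_0$. The values at $t_0$ of allowed germs form a graded vertex algebra $\mathcal A_0$ containing $T$ and $W$.

**Lemma 3.** *Suppose $\mathcal A(t)$ has a nonzero charge of spin $s$ at infinitely many points of the curve. Then there is an allowed germ $a(t)$ such that $\oint a(t)$ is a charge of spin $s$ and $\oint a(t_0)\neq0$.*

*Proof.* Outside a finite set of points, a fixed collection of iterated products of $T$ and $W$ gives a basis of the spin $s$ classes of $\mathcal A(t)$. The existence of a charge is the vanishing of certain minors, which must then vanish identically. Clearing poles gives an allowed germ whose class is a charge and is not identically zero.

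If $\oint a(t_0)=0$, Lemma 1 gives an allowed $b$ with $a(t_0)=\partial b(t_0)$. Replace $a$ by $(a-\partial b)/(t-t_0)$. This lowers the order of vanishing of the class, so the procedure terminates. ∎

For generic $\alpha$, the algebra $W_N(\alpha)$ contains commuting nonzero classes of all spins not divisible by $N$ [2, Sec. 4.7]. For $N\ge3$ the class of spin 2 is a multiple of $H$. Apply Lemma 3 with $\alpha$ as parameter. The ordered monomials in the $U_k$ and their derivatives are independent for every $\alpha$, so $\mathcal A_0=W_N(\alpha)$. Hence these charges exist for *every* $\alpha$.

We can now prove (C). If $3\nmid s$, then $\nu_a=s/3$ is not an integer, and the charge is unique by Lemmas 1 and 2.

Let $s=3m$, so that $\nu_a=m$. If $k$ is not a permutation of $(m+1,m,m)$, then $k_a>m$ and $k_b<m$ for some $a,b$. Equation (5) then makes $c_k$ a multiple of $c_{k-\epsilon_a+\epsilon_b}$. By iteration, the symbol is determined by the three coefficients belonging to permutations of $(m+1,m,m)$. These are equal, because symbols of elements of $W_3(\alpha)$ are symmetric. Their sum is zero by translation invariance. So the symbol vanishes, and with it the charge.

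## III. Reduction of $W_{rM+1}$

From now on $q\ge3$ is odd and $M=q-2$. We consider the family

$$\kappa=(\underbrace{t,\dots,t}_{M},1),\qquad \alpha^2=\frac1{t(t+1)},\qquad t_0=\frac2M. \tag{7}$$

Let $y$ be the mean of $x_1,\dots,x_M$.

First take $t=r$ to be a large integer, and put $N=rM+1$. Divide $N$ unit weights into $M$ blocks of size $r$ and one of size 1. By Eq. (4),

$$W_N(\alpha)\subset W_r(\alpha)^{\otimes M}\otimes\mathcal H_\kappa .$$

At this $\alpha$ the algebra $W_r(\alpha)$ has $c=0$. Its fields of dimension 2 are multiples of its Virasoro field, which has zero norm and so lies in the maximal ideal. The simple quotient is therefore $\mathbb C$. Consequently, setting all $\xi_a=0$ is a homomorphism from $W_N(\alpha)$ onto $\mathcal A(r)$. This has two consequences.

First, $W_N(\alpha)$ has no field of dimension 1. Every iterated product of $T$ and $W$ of dimension 1 thus vanishes at infinitely many $t$, and hence identically. So **$\mathcal A_0$ has no field of dimension 1**.

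Second, for $N>s$ the spin $s$ charge of $W_N(\alpha)$ maps to a charge of $\mathcal A(r)$ with symbol proportional to $R_s(x;\nu(r))$. Here

$$\nu_1=\dots=\nu_M=\frac{st}{Mt+1},\qquad \nu_{M+1}=\frac{s}{Mt+1}.$$

On the line $x_1=\dots=x_M=y$, translation invariance gives

$$R_s=B(t)\,\big((Mt+1)y\big)^{s+1},\qquad B(t)=\binom{\nu_{M+1}}{s+1}. \tag{8}$$

This is nonzero at $t=r$, since $0<\nu_{M+1}<1$ there.

Lemma 3 now supplies, for every $s\ge1$, a family of charges $I_s(t)$ with $I_s(t_0)\ne0$ in $\mathcal A_0/\partial\mathcal A_0$. The $I_s(t_0)$ commute with each other by Lemmas 1 and 2.

**Lemma 4.** *If $3\nmid s$ or $3M\mid s$, the coefficient of $y^{s+1}$ in $I_s(t_0)$ is nonzero.*

*Proof.* At $t_0$ we have $\nu_{M+1}=s/3$ and $\nu_1=\dots=\nu_M=2s/(3M)$. We claim that $R_s/B$ is regular at $t_0$.

If $3\nmid s$, then $B(t_0)\neq0$. If $3M\mid s$, all $\nu_a(t_0)$ are positive integers with sum $s$. Each $k$ in Eq. (6) has $|k|=s+1$, so some $k_a>\nu_a$, and every term of $R_s$ vanishes at $t_0$. The zero of $B$ is simple because $d\nu_{M+1}/dt\ne0$. This proves the claim.

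For real $t\ne t_0$ near $t_0$, no $\nu_a$ is an integer. The symbol of $I_s(t)$ is therefore $g(t)R_s/B$. By Eq. (8), $g(t)(Mt+1)^{s+1}$ is its coefficient of $y^{s+1}$, so $g$ is analytic. If $g(t_0)$ were zero, the symbol of $I_s(t_0)$ would vanish, contrary to Lemma 2. ∎

For $3M\mid s$, the symbol of $I_s(t_0)$ is thus proportional to $dR_s/dt$.

## IV. Reduction of $W_{q-2}$

Now group the first $M$ weights of Eq. (7) into one block. In terms of the currents $\sqrt t\,\xi_a$, its fields are $T_1=\tilde T$ and $W_1=t^{-1/2}\tilde W$, where $\tilde T,\tilde W$ generate $W_M(t^{3/2}\alpha)$. By Eq. (4), $\mathcal A(t)$ lies in $W_M(t^{3/2}\alpha)\otimes\mathcal H_y$, where $\mathcal H_y$ is generated by $y$. The same holds for $\mathcal A_0$, because the monomial basis of $W_M$ stays independent at $t_0$.

At $t_0$ we have

$$\alpha^2=\frac{(q-2)^2}{2q},\qquad 2-24\alpha^2=c_q,\qquad t^3\alpha^2=\frac4{M(M+2)} .$$

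The last value corresponds to the $sl_M$ level $-M+M/(M+2)$. By level-rank duality [12], the simple quotient of $W_M$ at this level is the simple Virasoro algebra $L$ of the $(2,q)$ minimal model. For $M=1$ both algebras are $\mathbb C$.

Let $S$ be the Virasoro field of $L$; its central charge is $1-6\alpha^2$. The primary field $\tilde W$ maps to zero in $L$. We obtain a homomorphism

$$\pi:\mathcal A_0\to F=L\otimes\mathcal H_y,\qquad y(z)y(w)\sim\frac{1}{6(z-w)^2},$$

under which

$$T\mapsto S+3y^2+3\alpha y',\qquad W\mapsto2yS+\tfrac\alpha2S'-2y^3-3\alpha yy'-\tfrac{\alpha^2}2y''. \tag{9}$$

The block weights are $(Mt_0,1)=(2,1)$. So Eq. (9) is also what Eq. (4) gives for $W_3(\alpha)$ with blocks $\{1,2\},\{3\}$. This is the known embedding of $W_3(\alpha)$ in $\tilde F=\mathrm{Vir}\otimes\mathcal H_y$, where Vir is the universal Virasoro algebra; see for example Ref. [13].

Let $V$ be the image of $W_3(\alpha)$ in $F$. We must prove that $V$ is simple and that $\pi(\mathcal A_0)=V$. The second point needs proof, because limits of allowed germs need not be generated by $T$ and $W$. Both follow from the absence of singular vectors in $F$. For $q=3$, the realization of the simple algebra by one boson is due to Wang [14].

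A *singular vector* is a nonzero joint eigenvector of $L_0$ and $W_0$, with eigenvalues $\Delta$ and $w$, that is killed by $L_n$ and $W_n$ for $n>0$. In $F$ and $\tilde F$, degree will mean degree in $y$ and its derivatives.

**Lemma 5.** *The top-degree part of a singular vector in $F$ or $\tilde F$ is $y^d\phi$, where $\phi$ is primary for $S$.*

*Proof.* Regard the top part $v_d$ as a polynomial function of the Taylor coefficients of a series $y(z)$, with values in $L$ or Vir. Write $S[f]=\operatorname{Res}f(z)S(z)$, and let $D[f]$ be the derivative in the direction $\delta y=f$.

For $f,g\in z^2\mathbb C[[z]]$, the operator $\operatorname{Res}fT$ kills the singular vector and $\operatorname{Res}gW$ multiplies it by a scalar. By Eq. (9), the degree $d$ part of the first condition and the degree $d+1$ part of the second are

$$\big(S[f]+D[(fy)']\big)v_d=0,\qquad \big(2S[gy]-D[(gy^2)']\big)v_d=0 .$$

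These hold at each point $y(z)$. Where $y(0)\ne0$, choose $f=gy$ to obtain $S[gy]v_d=0$ and $D[(gy^2)']v_d=0$. As $g$ varies, $gy$ runs over $z^2\mathbb C[[z]]$ and $(gy^2)'$ over $z\mathbb C[[z]]$. So $v_d$ has primary values and depends only on $y(0)$. ∎

We parametrize highest weights of $W_3(\alpha)$ by $p\in\mathbb C^3$ with $p_1+p_2+p_3=0$. Equation (3) gives

$$\Delta=\tfrac12\sum p_a^2-\alpha^2,\qquad w=p_1p_2p_3 .$$

The zero mode of $u\in W_3(\alpha)$ acts on a highest weight vector by a symmetric polynomial $Z_u(p)$, whose degree is at most the dimension of $u$. Let $|h,\mu\rangle$ be the product of a Virasoro highest weight vector of weight $h$ and a Fock vacuum with $y_0=\mu$. For this vector $4h=(p_1-p_2)^2-\alpha^2$, and $p_3$ is a nonconstant affine function of $\mu$.

We use the following facts about the Virasoro algebra [15]. The irreducible $L$-modules have highest weights

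$$h_i=\tfrac14(\ell_i^2-\alpha^2),\qquad \ell_i=\frac{q-2i}{\sqrt{2q}},\qquad 1\le i\le\frac{q-1}2 .$$

Up to scale, the only primary vectors of Vir are $\mathbf 1$ and the generator of its maximal ideal. The zero mode of the latter acts on a highest weight vector by a nonzero multiple of $\prod_i(h-h_i)$. The only primary vector of $L$ is $\mathbf 1$.

**Lemma 6.** *Every singular vector of $F$ is a multiple of $\mathbf 1$. The map $W_3(\alpha)\to V$ is injective in dimensions below $3(q-1)$.*

*Proof.* **Step 1: a singular vector $v\in F$ has $w=0$.** By Lemma 5 its top part is a nonzero multiple of $y^\Delta$. Hence $P=\langle0,\mu|v(1)|0,\mu\rangle$ is a nonzero polynomial in $\mu$.

The module generated by $F$ from $|0,\mu\rangle$ is one-dimensional at level one. For generic $\mu$ we therefore have

$$W_{-1}|0,\mu\rangle=\beta L_{-1}|0,\mu\rangle,\qquad \langle0,\mu|W_1=\beta\langle0,\mu|L_1 .$$

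The constant is the same in both relations, since $[L_1,W_{-1}]=[W_1,L_{-1}]=3W_0$. The commutator formula gives

$$[W_1-2W_0+W_{-1},v(1)]=w\,v(1),\qquad [L_1-2L_0+L_{-1},v(1)]=0 .$$

The zero modes contribute nothing to the diagonal matrix element. So that of the first commutator is $\beta$ times that of the second, and $wP=0$.

**Step 2: singular vectors in the kernel.** Let $u$ be a singular vector in the kernel of $W_3(\alpha)\to F$. By Lemma 5 applied in $\tilde F$, its zero mode on $|h,\mu\rangle$ has leading term $\mu^d$ times a nonzero polynomial in $h$. Thus $Z_u\ne0$.

Since $u$ acts as zero on all $F$-modules, $Z_u$ vanishes on the lines $p_1-p_2=\ell_i$. By symmetry it is divisible by

$$\Pi(p)=\prod_{i=1}^{(q-1)/2}\ \prod_{a\ne b}(p_a-p_b-\ell_i),$$

which has degree $3(q-1)$. The lowest-dimensional subspace of the kernel contains a singular vector, so this proves the second assertion.

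**Step 3: the bound is attained.** Jiang and Song [16, Theorem 1.1] showed that the $\widehat{sl}_3$ vacuum module at level $-3+2/q$ has a singular vector of dimension $3q$ and $sl_3$ weight $\lambda=(2,-1,-1)$.

Because $2/q$ and $4/q$ are not integers, Arakawa's theorem on the Drinfeld–Sokolov functor applies to weights of this level with integral finite part [17]. On the corresponding blocks the functor is exact. It sends the Verma and irreducible modules of $sl_3$ weight $\lambda$ to the Verma and irreducible $W_3$-modules with

$$p=\sqrt{q/2}\,(\lambda+\varrho)-\sqrt{2/q}\,\varrho,\qquad \varrho=(1,0,-1),$$

and it sends the vacuum module to $W_3(\alpha)$.

Apply it to the submodule generated by the affine singular vector. We obtain a singular vector $u\in W_3(\alpha)$ with

$$p=\frac{(3q-2,\,-q,\,2-2q)}{\sqrt{2q}},\qquad \Delta=3(q-1),\qquad w\ne0 .$$

By Step 1, $u$ maps to zero in $F$. By Step 2 and a comparison of degrees, $Z_u$ is a nonzero multiple of $\Pi$.

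**Step 4: conclusion.** Let $v\in F$ be singular. By Step 1 its parameter is $p=(\eta,0,-\eta)$ up to permutation. Since $u$ acts as zero on $F$, we have $\Pi(p)=0$. So $\eta$ or $2\eta$ equals $\pm\ell_i$ for some $i$. It follows that $\eta^2\le\ell_1^2=\alpha^2$, and $\Delta=\eta^2-\alpha^2\le0$. Thus $v$ is a multiple of $\mathbf 1$. ∎

Every nonzero graded $V$-submodule of $F$ contains a singular vector, and hence contains $\mathbf 1$. In particular **$V$ is the simple $W_3$ algebra with $c=c_q$**.

Now put $U=\pi(\mathcal A_0)$. It contains $V$, and by Section III it has no field of dimension 1. In the contragredient $V$-module $U^\vee$, the functional dual to $\mathbf 1$ is therefore killed by $L_{-1}$. A vector killed by $L_{-1}$ is the image of $\mathbf 1$ under a module map $V\to U^\vee$ [18].

The transpose of this map is a graded module map $U\to V^\vee$ that does not kill $\mathbf 1$. Its kernel is a submodule of $F$ not containing $\mathbf 1$, so the kernel is zero. Each graded piece of $U$ thus has dimension at most that of $V$, and

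$$\pi(\mathcal A_0)=V. \tag{10}$$

## V. Commuting charges for the simple $W_3$ algebra

Define $Q_s=\pi(I_s(t_0))$. By Eq. (10) these are charges of the simple algebra $V$, and by Section III they commute. The map $\pi$ preserves the coefficient of $y^{s+1}$, and no total derivative contains this monomial. Lemma 4 shows that $Q_s\ne0$ when $3\nmid s$ or $3(q-2)\mid s$. This proves (A).

To prove (B), first let $s$ be a multiple of 3 smaller than $3(q-2)$. The conservation law for a charge of spin $s$ involves only dimensions up to $s+3<3(q-1)$. By Lemma 6, a charge of $V$ lifts to a charge of $W_3(\alpha)$, which is zero by (C).

For uniqueness we may work in $F$, by Lemma 1. There $H=\oint(2yS-2y^3)$. The part of $\operatorname{ad}H$ that raises the degree is the derivation

$$\dot y=-(y^2)',\qquad \dot\phi=2\sum_{m\ge-1}\frac{y^{(m+1)}}{(m+1)!}\,S_m\phi\qquad(\phi\in L). \tag{11}$$

The top-degree part of a nonzero charge is conserved by Eq. (11). After integration by parts it is $f+\sum G_i\phi_i$. Here the $\phi_i$ form a basis of the quasi-primary fields of $L$ of positive dimension. The coefficients $f$ and $G_i$ are differential polynomials in $y$, and the $G_i$ are uniquely determined.

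Suppose some $G_i\ne0$, and take one, $G$, whose field has maximal dimension $h$. Then

$$\dot G-2(yG)'+2hy'G=0 .$$

If $y^{(m)}$, $m\ge1$, were the highest derivative in $G$, the coefficient of $y^{(m+1)}$ in this equation would be $-4y\,\partial G/\partial y^{(m)}\neq0$. So $G$ is a multiple of some $y^d$. The equation then gives $h=2d+1$, and $s=d+h-1=3d$.

Consequently all $G_i$ vanish if $3\nmid s$. They also vanish if $q=3$, since then $L=\mathbb C$. In these cases the scalar argument of Lemma 2 shows that $f$ is a nonzero multiple of $y^{s+1}$. A charge is then determined by this coefficient, which completes the proof of (B).

The next coefficient is also easily found. Write

$$Q_s=\oint\big(y^{s+1}+a\,y^{s-1}S+\cdots\big).$$

Besides Eq. (11), $\operatorname{ad}H$ contributes $\frac13S'$ to $\dot y$. Modulo derivatives, the coefficient of $y^{s-1}y'S$ in $[H,Q_s]$ is $-\frac13s(s+1)-a(4s-6)$. Hence, for $q>3$,

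$$a=-\frac{s(s+1)}{6(2s-3)} .$$

For example, take $q=5$ and $s=9$, so that $a=-1$. Dropping terms with derivatives, Eq. (9) gives

$$T^5=243y^{10}+405y^8S+\cdots,\qquad T^2W^2=36y^{10}-48y^8S+\cdots.$$

These are the only derivative-free monomials of dimension 10 in $T$ and $W$. In the normalization of Eq. (3), the first additional charge at $c=-98/5$ is therefore proportional to

$$\oint\big(T^5+54\,T^2W^2+\text{terms containing derivatives}\big).$$

Further additional charges occur there at spins $18,27,36,\dots$

## VI. Conclusion

Each central charge $c_q$ carries an infinite sequence of additional commuting Boussinesq charges, beginning exactly at spin $3(q-2)$.

The value $c=-2$ is the only one at which a simple $W_3$ algebra with $W\neq0$ has charges of all spins. Indeed, the only candidate at spin 3 is $\oint(TT)$. As in Ref. [6], its commutator with $H$ is $\frac15\oint\Xi$, where

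$$\Xi=(L_{-1}^3-8L_{-2}L_{-1}+12L_{-3})W .$$

One computes $L_1\Xi=0$ and $L_2\Xi=-4(c+2)\partial W$. A quasi-primary total derivative vanishes, so conservation forces $c=-2$.

Several questions remain open. For $q>3$ we have not decided whether charges exist at multiples of 3 above $3(q-2)$ that are not divisible by $q-2$. Nor have we shown that the additional charges are unique at their spins. Each density can be found from a finite linear system, but we have no closed formula for it. Finally, the family (7) extends to several unit weights. This suggests additional charges for $W_N$ at levels $-N+p/q$ with $p<N$, and a proof would require an analogue of Eq. (10).
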